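\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\ze}{\zeta}
\newcommand{\bd}{\mathbf d}
\newcommand{\bi}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}{\mathbf e}
\newcommand{\st}{\mathsf t}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
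\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[$BC_n$ type matrix orthogonal polynomials]
{$BC_n$ type matrix orthogonal polynomials\\ with three free parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every rank $n\geq2$, every $a\in\N$ and all real $\al,\be>-1$, $\te>0$ we construct
matrix orthogonal polynomials of size $\binom{n+a-1}{a}$ in $n$ variables. The weight
is an explicit indecomposable matrix polynomial times the Heckman--Opdam weight of type
$\mathrm{BC}_n$. We evaluate the squared norms as products of gamma functions, and we
show that the polynomials are eigenfunctions of an explicit second order matrix
differential operator and of a commutative algebra containing it. The two-variable
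polynomials of Koelink and Liu are the case $n=2$, $\te=1$, $\al,\be\in\N$.
Continuation in $\be$ also gives the matrix spherical functions for the $K$-types
$a\om_1+b\om_2$, $-a<b<0$, which they left open.
\end{abstract}

\maketitle

\section{Introduction}

The zonal spherical functions of a compact symmetric space are orthogonal polynomials,
with the root multiplicities as parameters. Koornwinder \cite{Koor} in rank two, and
Heckman and Opdam \cite{HS} in general, showed that the orthogonality and the
differential equations survive when these integers are replaced by real numbers.
Spherical functions of a higher $K$-type lead to matrix orthogonal polynomials, see
\cite{GPT} for rank one and \cite{KPR} for higher rank. For these much less is known
about real parameters. A model result in rank one is the construction of matrix
Gegenbauer polynomials of any size by Koelink, de los R\'ios and Rom\'an \cite{KRR}.

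Koelink and Liu \cite{KL} treat the pair $(\SU(m+2),\mathrm S(\U(2)\times\U(m)))$ with
the $K$-type $a\om_1+b\om_2$. Their main result \cite[Thm.~7.1]{KL} gives orthogonality
relations and a second order differential equation for two-variable polynomials of size
$a+1$. The scalar factor of the weight is Koornwinder's weight at
$(\al,\be,\gamma)=(m-2,b,\frac12)$, $b\in\N$. They propose the extension to general
parameters as a next step, and their method does not cover $-a<b<0$, see
\cite[\S 1, \S 9]{KL}. Liu \cite{Liu} has since studied the spherical functions and the
matrix weight in rank $n$, still for the parameters of the group and $b\in\N$. Families
with free multiplicities in higher rank have been obtained by van Pruijssen \cite{vP}
from invariants of parabolic subgroups of the Weyl group; see Schl\"osser \cite{Sch} and
Meereboer and Schl\"osser \cite{MS} for $q$-analogues and their relation to spherical
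functions. In that construction the size of the matrices is the index of the subgroup,
so it is at most $8$ for $\mathrm{BC}_2$.

In this paper the rank $n$, the integer $a$ and all three multiplicities are free. The
main result is Theorem \ref{thm:main}. It gives the orthogonality relations with an
explicit weight of size $\binom{n+a-1}{a}$, a product formula for the norms which
deforms Weyl's dimension formula, an explicit second order operator, and a commuting
differential operator for each symmetric polynomial in $2n$ variables. For $n=2$ it
covers Koornwinder's weight for all $\al,\be>-1$ and $\gamma>-\frac12$. In Proposition
\ref{prop:group} we recover the matrix spherical functions for every $b\in\Z$.

Without a group there are no Schur orthogonality relations, and the second order
operator does not separate the polynomials. We use instead the Cherednik operators of
type $\mathrm{BC}_{np}$, restricted to points whose coordinates form $n$ clusters of
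size $p$. The restricted operators are polynomial in $p$, and we put $p=-\te$.
Restriction to such strata is due to Feigin \cite{Fei}, and to Feigin, Vasilev and
Vrabec \cite{FVV} for matrix operators, including type $\mathrm{BC}$. Sergeev and
Veselov \cite{SV} treat the number of variables of a Dunkl operator as a parameter. We
then build the eigenfunctions one box at a time, in the manner of Okounkov and Vershik
\cite{OV}. Each step uses a compressed resolvent, as Nazarov and Sklyanin \cite{NS} and
Mickler and Moll \cite{MM} do for Jack polynomials.

The paper is arranged as follows. Subsection \ref{ssec:setup} fixes the notation.
Sections \ref{sec:leading}, \ref{sec:weight} and \ref{sec:L} deal with the leading
terms, the matrix weight and the second order operator. In Section \ref{sec:Y} we state
the properties of the restricted Cherednik operators, which are proved in Appendix
\ref{sec:app}. Section \ref{sec:eigen} contains the construction of the eigenfunctions
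and their norms, and Section \ref{sec:main} the main theorem. In Section
\ref{sec:group} we return to the group.

\subsection{General set-up}\label{ssec:setup}
Let $n\geq2$ and $a\in\N=\{0,1,\dots\}$. Unless stated otherwise
\begin{equation}\label{eq:range}
\al>-1,\qquad\be>-1,\qquad\te>0.
\end{equation}
Put $h=\frac12(\al+\be+1)$, $g=\frac12(\be-\al+1)$ and $\rho_i=h+(n-i)\te$. Let $\nu$ be
the probability measure on $[0,1]^n$ with
\[
d\nu(x)=\mathrm{const}\cdot\prod_ix_i^\be(1-x_i)^\al\prod_{i<j}|x_i-x_j|^{2\te}\,dx.
\]
The elementary symmetric polynomials in $x$ are $\psi_1,\dots,\psi_n$, and
$\one=(1,\dots,1)$. Vectors and matrices are indexed by
$\Sigma=\{\si\in\N^n\mid|\si|=a\}$. We write $(\te)_\si=\prod_i(\te)_{\si_i}$,
$\si!=\prod_i\si_i!$ and $\binom a\si=a!/\si!$.

The polynomials are labelled by the set $\cH_a$ of horizontal strips, i.e. pairs
$\ka=(\la,\mu)$ in $\N^n\times\N^n$ with
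\[
\la_1\geq\mu_1\geq\la_2\geq\dots\geq\la_n\geq\mu_n,\qquad|\la|-|\mu|=a.
\]
Put $\tau=\la-\mu$ and $d_i=\mu_i-\la_{i+1}$, where $\la_{n+1}=0$. This is a bijection
$\cH_a\to\Sigma\times\N^n$, with inverse denoted by $\ka(\tau,\bd)$, and
$\la_1=a+|\bd|$. Let $|\la|_r=\la_1+\dots+\la_r$. We write $\ka'\preccurlyeq\ka$ if
$|\la'|_r\leq|\la|_r$ and $|\mu'|_r\leq|\mu|_r$ for $1\leq r\leq n$. With
\[
l_i=\la_i+\rho_i,\qquad m_i=\mu_i+\rho_i,\qquad\Ga_\te(t)=\Ga(t+\te)/\Ga(t+1)
\]
we define
\begin{multline}\label{eq:D}
D(\la,\mu)=\prod_{i,j=1}^n(l_i+m_j)\,
\prod_{i=1}^n\frac{\Ga(l_i+h)\,\Ga(m_i+1-g)}{\Ga(l_i+g)\,\Ga(m_i+1-h)}\,
\prod_{i\leq j}\Ga_\te(l_i-m_j)\\
\times\prod_{i<j}(l_i-l_j)(m_i-m_j)\,\Ga_\te(m_i-l_j-\te)\,\Ga_\te(l_i+l_j)\,
\Ga_\te(m_i+m_j-\te).
\end{multline}

\begin{lemma}\label{lem:D}
$D(\la,\mu)$ extends to a positive real analytic function on the region \eqref{eq:range}.
\end{lemma}

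\begin{proof}
Since $2h>-1$, all factors are positive and analytic, except possibly $l_i+m_j$,
$\Ga(l_i+h)$, $\Ga(l_i+l_j+\te)$ and $\Ga(m_i+m_j)$ when the parts of $\la,\mu$ involved
are zero. In those we use $\Ga(y)=\Ga(y+1)/y$. If $\la$ has $s$ and $\mu$ has $t$ zero
parts, then $t\in\{s,s+1\}$. With $[r]=2h+r\te$ and indices starting at $0$, the factors
of uncertain sign combine to
\[
\frac{\prod_{i<s,\,j<t}[i+j]}
{\prod_{i<s}[i]\,\prod_{i<j<s}[i+j+1]\,\prod_{i<j<t}[i+j]}
=\prod_{j<s}\Bigl(\frac{[2j]}{[j]}\prod_{i<j}\frac{[i+j]}{[i+j+1]}\Bigr)=1.\qedhere
\]
\end{proof}

We use the following facts on the Heckman--Opdam polynomials $P_\mu$ of type
$\mathrm{BC}_n$. They are labelled by partitions $\mu\in\N^n$ and form an orthogonal
basis of $\C[\psi_1,\dots,\psi_n]$ for $\nu$. The monomial $x^\mu$ occurs in $P_\mu$,
and every $x^{\mu'}$ that occurs has $|\mu'|_r\leq|\mu|_r$ for all $r$. We normalise by
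$P_\mu(\one)=1$. Opdam's norm and evaluation formulas \cite{Op89},
\cite[Part I, Ch.~3]{HS} then read
\begin{equation}\label{eq:scalarnorm}
\int P_\mu^2\,d\nu=D(0,0)/D(\mu,\mu).
\end{equation}

\section{The leading terms}\label{sec:leading}

We identify a vector $F=(F_\si(x))_{\si\in\Sigma}$ with the form
$\sum_\si\binom a\si F_\si(x)u^\si$ in auxiliary variables $u_1,\dots,u_n$. Define
\begin{equation}\label{eq:q}
q_s=\sum_iu_i\frac{\partial\psi_s}{\partial x_i},\qquad\text{so that}\quad
\sum_{s=1}^nq_st^{s-1}=\sum_iu_i\prod_{j\neq i}(1+x_jt).
\end{equation}
Let $\cP=\C[\psi_1,\dots,\psi_n,q_1,\dots,q_n]$, and let $\cP_a$ be its part of degree
$a$ in $u$. For a polynomial $f$ in one variable put $p[f]=\sum_if(x_i)$ and
$q[f]=\sum_iu_if(x_i)$. We have
$\partial\psi_s/\partial x_i=\sum_{r<s}(-x_i)^r\psi_{s-1-r}$ with $\psi_0=1$, and each
$x_i$ is a root of $\prod_j(t-x_j)$. Hence the $q_s$ and the $q[f]$ generate the same
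$\C[\psi]$-module, and the $p[f]$, $q[f]$ generate $\cP$. At $x=\one$ every $q_s$ is a
multiple of $\sum_iu_i$. So all components of $F\in\cP_a$ have the same value there,
which we call $F(\one)$.

For $\ka=\ka(\tau,\bd)$ the leading term is
\[
Q_\ka=\psi_1^{d_1}\cdots\psi_n^{d_n}\,Q_\tau,\qquad Q_\tau=q_1^{\tau_1}\cdots q_n^{\tau_n}.
\]
For $n=2$ we have $Q_{(a-r,r)}=(u_1+u_2)^{a-r}(x_2u_1+x_1u_2)^r$. With $x_i=\cos^2t_i$,
its components times $\prod_i(\cos t_i)^{\si_i+b}$ are the functions of
\cite[Thm.~4.5]{KL}.

For a rational function $f$ of $n$ variables, let $\deg_rf$ be the degree in $t$ of
$f(tx_1,\dots,tx_r,x_{r+1},\dots,x_n)$. For vectors put $\deg_rF=\max_\si\deg_rF_\si$
and $\deg^+_rF=\max_\si\deg_r(x^\si F_\si)$.

\begin{lemma}\label{lem:basis}
The $Q_\ka$, $\ka\in\cH_a$, form a basis of $\cP_a$. If $F=\sum_\ka c_\ka Q_\ka\neq0$,
then $\deg_rF=\max_{c_\ka\neq0}|\mu|_r$ and $\deg_r^+F=\max_{c_\ka\neq0}|\la|_r$.
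\end{lemma}

\begin{proof}
Order monomials lexicographically, with $x_1>\dots>x_n>u_1>\dots>u_n$. The largest
monomials of $\psi_s$ and $q_s$ are $x_1\cdots x_s$ and $x_1\cdots x_{s-1}u_s$. So the
largest monomial of $Q_\ka$ is $x^\mu u^\tau$, with coefficient $1$, and the $Q_\ka$ are
independent. They span by definition. On forms, $\deg_r$ is the degree in
$x_1,\dots,x_r$, and $\deg_r^+$ is the degree in $x_1,\dots,x_r,u_1,\dots,u_r$. For
$\psi_s$ and $q_s$ both degrees are attained by the largest monomial. Hence
$\deg_rQ_\ka=|\mu|_r$ and $\deg^+_rQ_\ka=|\la|_r$. Among the $\ka$ with $c_\ka\neq0$ for
which the degree in question is maximal, take the one with largest $x^\mu u^\tau$. This
monomial does not cancel in $F$.
\end{proof}

Let $\cP_{\preccurlyeq\ka}$ and $\cP_{\prec\ka}$ be the spans of the $Q_{\ka'}$ with
$\ka'\preccurlyeq\ka$ and $\ka'\prec\ka$. By Lemma \ref{lem:basis},
\begin{equation}\label{eq:filtration}
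\cP_{\preccurlyeq\ka}=\{F\in\cP_a\mid\deg_rF\leq|\mu|_r,\ \deg^+_rF\leq|\la|_r
\text{ for all }r\}.
\end{equation}

\section{The matrix weight}\label{sec:weight}

We equip $\cP_a$ with the inner product
\begin{equation}\label{eq:ip}
\langle F,G\rangle=\frac{a!}{(n\te)_a}\sum_{\si\in\Sigma}\frac{(\te)_\si}{\si!}
\int x^\si F_\si\overline{G_\si}\,d\nu.
\end{equation}
Write $Q_{\tau,\si}$ for the components of $Q_\tau$. The matrix weight is
\begin{equation}\label{eq:S}
S_{\tau,\tau'}=\sum_{\si\in\Sigma}\frac{(\te)_\si}{\si!}\,x^\si\,Q_{\tau,\si}\,Q_{\tau',\si},
\qquad\tau,\tau'\in\Sigma.
\end{equation}
Its entries are symmetric in $x$, so they are polynomials in $\psi_1,\dots,\psi_n$. For
example, $n=a=2$ gives
\[
S=\te\begin{pmatrix}
\frac{\te+1}2\psi_1^2-\psi_2&(\te+\frac12)\psi_1\psi_2&(2\te+1)\psi_2^2\\
(\te+\frac12)\psi_1\psi_2&(\te+1)\psi_2^2+\frac\te4\psi_1^2\psi_2&(\te+\frac12)\psi_1\psi_2^2\\
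(2\te+1)\psi_2^2&(\te+\frac12)\psi_1\psi_2^2&\psi_2^2(\frac{\te+1}2\psi_1^2-\psi_2)
\end{pmatrix}.
\]
The next result extends \cite[Props.~5.1, 5.3]{KL}.

\begin{prop}\label{prop:S}
We have
\[
\det S=\prod_{\si\in\Sigma}\frac{(\te)_\si\,\si!}{(a!)^2}\cdot
\Bigl(\psi_n\prod_{i<j}(x_i-x_j)^2\Bigr)^{\binom{n+a-1}{n}},
\]
so $S$ is positive definite when the $x_i$ are positive and distinct. The weight is
indecomposable: for a constant matrix $T$, the identity $TS=ST^*$ implies
$T\in\R\,\mathrm{Id}$, and $TS=ST$ implies $T\in\C\,\mathrm{Id}$.
\end{prop}

\begin{proof}
The matrix $\bigl(\binom a\si Q_{\tau,\si}\bigr)$ is the $a$-th symmetric power of
$(\partial\psi_s/\partial x_i)$, which has determinant $\prod_{i<j}(x_i-x_j)$. Taking
the symmetric power raises the determinant to the power
$\sum_\si\si_1=\binom{n+a-1}n$, and $\prod_\si x^\si$ is the same power of $\psi_n$.
This gives $\det S$.

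Let $U=T^*$ in the first case and $U=T$ in the second. Then $U$ preserves $\ker S(x)$
for all $x\in(0,1)^n$. Regard $c\in\C^\Sigma$ as the form $c(q)=\sum_\tau c_\tau q^\tau$
on the space of polynomials $\sum_sq_st^{s-1}$ of degree less than $n$. By
\eqref{eq:S}, $\ker S(x)$ consists of the forms vanishing on the image of the map
$u\mapsto q$ in \eqref{eq:q}. Take $x_1=x_2=y$ with $y,x_3,\dots,x_n$ distinct. The
image is then the hyperplane of multiples of $1+yt$, so the kernel consists of the forms
divisible by the equation of this hyperplane. For $0<y_1<\dots<y_{n-1}<1$ the sum of the
$n-1$ kernels is the space of forms vanishing at $v_y=\prod_j(1+y_jt)$. Therefore
$c\mapsto c(v_y)$ is an eigenvector of the transpose of $U$. The eigenvalue is
continuous in $(y_j)$ and lies in a finite set, so it is constant. The $v_y$ fill an
open subset of the hyperplane $q_1=1$, so these functionals span the dual space. Thus
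$U$ is scalar, and in the first case the scalar is real.
\end{proof}

\section{The second order operator}\label{sec:L}

With $\partial_i=\partial/\partial x_i$ and the unit vectors $e_i$, define
\begin{equation}\label{eq:L}
\begin{split}
(LF)_\si={}&\sum_i\Bigl(x_i(1-x_i)\partial_i^2+
\bigl((\be+\si_i+1)(1-x_i)-(\al+1)x_i\bigr)\partial_i\Bigr)F_\si\\
&+2\te\sum_{i\neq j}\frac{x_i(1-x_i)}{x_i-x_j}\,\partial_iF_\si\\
&+\sum_{i\neq j}\si_i(\si_j+\te)\frac{x_j(2-x_i-x_j)}{(x_i-x_j)^2}\,
(F_{\si-e_i+e_j}-F_\si).
\end{split}
\end{equation}
The coefficients $\si_i(\si_j+\te)$ are modelled on the rates of the eigenvector moment
flow of Bourgade and Yau \cite{BY}, where $\te$ is $\frac12$ or $1$. Put
\begin{equation}\label{eq:eps}
\ep(\ka)=\frac12\sum_i(l_i^2+m_i^2-2\rho_i^2)-a\rho_1-\frac{a^2}2
=\sum_i\mu_i(\la_i+2\rho_i)-\sum_{j<i}\tau_i(\tau_j+\te).
\end{equation}

\begin{prop}\label{prop:L}
The operator $L$ preserves $\cP_a$, it is symmetric for \eqref{eq:ip}, and
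$LQ_\ka+\ep(\ka)Q_\ka\in\cP_{\prec\ka}$.
\end{prop}

\begin{proof}
On forms, $\si_i$ in the first line of \eqref{eq:L} becomes $u_i\partial_{u_i}$, and the
last line becomes
\begin{equation}\label{eq:jump}
\sum_{i\neq j}\frac{x_j(2-x_i-x_j)}{(x_i-x_j)^2}\,
u_i(u_j\partial_{u_j}+\te)(\partial_{u_j}-\partial_{u_i}).
\end{equation}
So $L$ is a second order operator in $(x,u)$ which does not depend on $a$ and kills $1$,
and $\cB(F,G)=L(FG)-F\,LG-G\,LF$ is a symmetric biderivation. To see that
$L\cP\subset\cP$, it is enough to check $L$ and $\cB$ on generators. Clearly $Lp[f]$ is
a symmetric polynomial. With $\nabla f(x,y)=(f(x)-f(y))/(x-y)$ we have
\begin{align*}
\cB(p[f],p[\tilde f])&=2p[x(1-x)f'\tilde f'],\qquad
\cB(p[f],q[\tilde f])=q[(1-x)f'(2x\tilde f'+\tilde f)],\\
\cB(q[f],q[f])&=\sum_{i,j}u_iu_j(2-x_i-x_j)\,\nabla f(x_i,x_j)\,\nabla(xf)(x_i,x_j),\\
Lq[f]&=q\bigl[x(1-x)f''+((\be+2)(1-x)-(\al+1)x)f'\bigr]\\
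&\quad+\te\sum_{i\neq j}u_i\,
\frac{2x_i(1-x_i)f'(x_i)-x_j(2-x_i-x_j)\nabla f(x_i,x_j)}{x_i-x_j}.
\end{align*}
The last fraction is a polynomial in $x_i,x_j$, and
$\sum_{i\neq j}u_ix_i^rx_j^s=q[x^r]p[x^s]-q[x^{r+s}]$. So all these expressions lie in
$\cP$.

Written in the operators $x_i\partial_i$, all coefficients of \eqref{eq:L} have
$\deg_r\leq0$. The same holds for the operator acting on the functions $x^\si F_\si$,
since the factor $x_j$ in the off-diagonal terms is then replaced by $x_i$. By
\eqref{eq:filtration}, $L$ preserves $\cP_{\preccurlyeq\ka}$. For $\ka'\prec\ka$ all
monomials of $Q_{\ka'}$ are lexicographically smaller than $x^\mu u^\tau$, so we need
the coefficient of $x^\mu u^\tau$ in $LQ_\ka$. Expand the coefficients of $L$ in the
$1/x_i$ and the $x_i/x_j$, $j<i$. Each resulting term either lowers monomials or
multiplies them by a scalar. On $x^\mu u^\tau$ the first two lines of \eqref{eq:L} give
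the scalar $-\sum_i\mu_i(\la_i+2\rho_i)$. The fraction in \eqref{eq:jump} has constant
term $-1$ for $j<i$ and $0$ for $j>i$, which gives $\sum_{j<i}\tau_i(\tau_j+\te)$. The
total is $-\ep(\ka)$.

Let $\al,\be,\te>1$, and let $w_\si$ be $x^\si$ times the density of $\nu$. The first two
lines of \eqref{eq:L} equal $w_\si^{-1}\sum_i\partial_i\bigl(x_i(1-x_i)w_\si\partial_iF_\si\bigr)$,
which is symmetric by partial integration. The last line is symmetric because
$\frac{(\te)_\si}{\si!}x^\si\si_i(\si_j+\te)x_j$ is invariant under
$(\si,i,j)\mapsto(\si-e_i+e_j,j,i)$. For fixed $F,G\in\cP_a$ the identity
$\langle LF,G\rangle=\langle F,LG\rangle$ is analytic in the parameters, so it holds on
\eqref{eq:range}.
\end{proof}

\section{The restricted Cherednik operators}\label{sec:Y}

Let $I=\{\pm1,\dots,\pm n\}$. We use variables $w_i$ with $w_{-i}=w_i^{-1}$ and
$x_i=\frac14(2+w_i+w_i^{-1})$, and functions $E(\bi)=E(w;\bi)$ of $w$ and
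$\bi=(i_1,\dots,i_a)\in I^a$. Define $\si=\si(\bi)\in\Sigma$ by
$\si_r=\#\{j\mid|i_j|=r\}$, and put $z_j(\bi)=w_{i_j}$. Let $\cM_a$ be the algebra of
functions generated by $z_1^{\pm1},\dots,z_a^{\pm1}$ and $\psi_1,\dots,\psi_n$. Ignoring
the last index gives inclusions $\C[\psi]=\cM_0\subset\cM_1\subset\cdots$. The value
$E(\one)$ of $E\in\cM_a$ at $w=\one$ does not depend on $\bi$.

We put $\deg_rE=\max_\bi\deg_rE(\bi)$, computed in $w_1,\dots,w_n$. For polynomials in
$x$ this agrees with the degree in $x$. A signed permutation of the $w_i$ only permutes
the components of $E\in\cM_a$, so each space $\{E\in\cM_a\mid\deg_1E\leq k\}$ has finite
dimension.

Let $\de$ be the probability density on the torus $|w_i|=1$ proportional to
$\prod_i|1-w_i|^{2\al+1}|1+w_i|^{2\be+1}\prod_{i<j}|x_i-x_j|^{2\te}$. Its image under
$w\mapsto x$ is $\nu$. Define
\[
\langle E,E'\rangle=\sum_{\bi\in I^a}\frac{(\te)_{\si(\bi)}}{2^a(n\te)_a}
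\int E(\bi)\overline{E'(\bi)}\,\de\,dw,\qquad
(\E_aE)(\bi)=\sum_{i'\in I}\frac{\te+\si_{|i'|}(\bi)}{2(n\te+a)}\,E(\bi,i'),
\]
where $E\in\cM_{a+1}$ in the second formula. The inclusions are isometric, and
$\langle\E_aE,E'\rangle=\langle E,E'\rangle$ for $E'\in\cM_a$.

Let $\st_j$ change the sign of $i_j$, let $s_{jr}=s^+_{jr}$ interchange $i_j$ and $i_r$,
and let $s^-_{jr}=\st_j\st_rs_{jr}$. The operators
\[
s_0=z_1\st_1,\qquad s_j=s_{j,j+1}\quad(1\leq j<a)
\]
define a unitary action on $\cM_a$ of the Weyl group $W_a$ of type $\mathrm B_a$, in
which the sign changes act as $z_j\st_j$. Let $\av$ be the average over $W_a$. Both
$\av$ and $\E_a$ preserve the value at $\one$.

Put $\chi(y)=y/(y-1)$. For $1\leq j\leq a$ define $Y_j=\rho_1+\frac12-D_j$, where at the
index $\bi$, with $i=i_j$,
\begin{equation}\label{eq:Y}
\begin{split}
D_jE={}&w_i\frac{\partial E}{\partial w_i}
+\bigl((\al+\hf)\chi(w_i)+(\be+\hf)\chi(-w_i)\bigr)(1-\st_j)E-\sum_{r<j}s_{jr}E\\
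&+\sum_{i'\in I,\ |i'|\neq|i|}\chi(w_i/w_{i'})
\bigl(\te E-(\te+\si_{|i'|})E(\bi^{j\to i'})\bigr)\\
&+\sum_{r:\,|i_r|\neq|i|}\sum_\pm\chi(w_i/w_{\pm i_r})\,s^\pm_{jr}E
+\chi(w_i^2)\sum_{r\neq j:\,|i_r|=|i|}(\st_j\st_r-\st_j)E.
\end{split}
\end{equation}
Here $\bi^{j\to i'}$ is $\bi$ with $i_j$ replaced by $i'$, and
$w_{-i}\partial/\partial w_{-i}=-w_i\partial/\partial w_i$. As formal series in
$\ze^{-1}$ we set
\begin{gather}
\Pi_a(\ze)=1+(n\te+a)\,\frac{2\ze+\te}{\ze+h}\;\E_a\,(\ze+\hf-Y_{a+1})^{-1}
\qquad\text{on }\cM_a,\label{eq:Pi}\\
\phi(y)=\frac{(\ze+\frac12-y)(\ze+\te+\frac12+y)}{(\ze-\frac12-y)(\ze+\te-\frac12+y)},
\qquad
\pi_\ka(\ze)=\prod_{i=1}^n\frac{(\ze+\te+l_i)(\ze+\te-m_i)}{(\ze-l_i)(\ze+m_i)}.\nonumber
\end{gather}

\begin{prop}\label{prop:Y}
\textup{(i)} $\E_a$ maps $\cM_{a+1}$ to $\cM_a$. The $Y_j$ preserve $\cM_a$, commute,
and are compatible with the inclusions. They satisfy
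\[
s_0Y_1=-Y_1s_0+\be-\al,\qquad s_jY_j=Y_{j+1}s_j-1\quad(j\geq1),\qquad
s_jY_r=Y_rs_j\quad(r\neq j,j+1).
\]

\textup{(ii)} $\Pi_a(\ze)$ commutes with $Y_1,\dots,Y_a$ and with $W_a$. For $E\in\cM_a$
we have $\Pi_{a+1}(\ze)E=\phi(Y_{a+1})\Pi_a(\ze)E$.

\textup{(iii)} $\Pi_0(\ze)P_\mu=\pi_{(\mu,\mu)}(\ze)P_\mu$.

\textup{(iv)} The $Y_j$ and $\E_a$ do not increase $\deg_r$. If $\al,\be,\te>1$, the
$Y_j$ and the coefficients of $\Pi_a(\ze)$ are symmetric.
\end{prop}

The proof is given in Appendix \ref{sec:app}. The link with Section \ref{sec:leading} is
the following lemma.

\begin{lemma}\label{lem:iota}
The map $(\iota F)(\bi)=F_{\si(\bi)}\prod_j\frac12(1+z_j)$ is an isometry of $\cP_a$
onto the $W_a$-invariants in $\cM_a$. We have $(\iota F)(\one)=F(\one)$ and
$\deg_r\iota F=\deg_r^+F$. If $\iota F=\av E$, then $\deg_rF\leq\deg_rE$.
\end{lemma}

\begin{proof}
Since $1+z_j\st_j=(1+z_j)(1+\st_j)(1+z_j)^{-1}$, we have $\av E=\iota F$ with
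\[
F_{\si(\bi)}=\frac1{a!}\sum_{s\in S_a}s\prod_j(1+\st_j)\,\frac E{\prod_j(1+z_j)}.
\]
This gives the last claim. For $E=\psi^\bd\prod_jz_j^{k_j}$ the form $F$ is
$\psi^\bd\prod_jq[f_{k_j}]$, where $f_k=(z^k+z^{1-k})/(1+z)$ is viewed as a polynomial
in $x=\frac14(2+z+z^{-1})$. For $k\geq1$ it has degree $k-1$, so these forms span
$\cP_a$. The other claims follow from the definitions and
$|\frac12(1+w_i)|^2=x_{|i|}$ on the torus.
\end{proof}

We also need the standard symmetrisation formula for graded Hecke algebras.

\begin{lemma}\label{lem:av}
Let $W$ be a finite reflection group with invariant multiplicities $k_\eta$, whose roots
$\eta$ are linear forms in commuting operators $\xi$. Suppose that
$s\,f(\xi)=(sf)(\xi)\,s+k_\eta\frac{f-sf}{\eta}(\xi)$ for all polynomials $f$ and all
simple reflections $s=s_\eta$. If $\av$ is the average over $W$, then
\[
\av f(\xi)\av=\tilde f(\xi)\av,\qquad\tilde f=\frac1{|W|}\sum_{\om\in W}\om(fC),\qquad
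C=\prod_{\eta>0}\Bigl(1+\frac{k_\eta}\eta\Bigr).
\]
Here $\tilde f$ is an invariant polynomial and $\tilde1=1$.
\end{lemma}

\begin{proof}
The operators $T_s=(1-k_\eta/\eta)s+k_\eta/\eta$ define an action $\om\mapsto T_\om$ of
$W$ on polynomials, namely the module of the graded Hecke algebra \cite{Lus} induced
from the trivial $W$-module. We have $\om f(\xi)\av=(T_\om f)(\xi)\av$ and $T_\om1=1$.
Write $\sum_\om T_\om=\sum_\om a_\om\om$ with rational functions $a_\om$. The image of
this operator is fixed by every $T_s$, hence by every $s$. So $a_\om=\om(a_1)$. The
longest element $\om_0$ occurs only in $T_{\om_0}$, with coefficient
$\prod_{\eta>0}(1-k_\eta/\eta)=\om_0(C)$. Thus $a_1=C$.
\end{proof}

By Proposition \ref{prop:Y}(i) the lemma applies to $W_a$ and the $Y_j$, with
\begin{equation}\label{eq:C}
C(y)=\prod_j\Bigl(1+\frac{\be-\al}{2y_j}\Bigr)
\prod_{r<j}\Bigl(1+\frac1{y_j-y_r}\Bigr)\Bigl(1+\frac1{y_j+y_r}\Bigr).
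\end{equation}

\section{The eigenfunctions and their norms}\label{sec:eigen}

In this section $\al,\be,\te>1$. By Proposition \ref{prop:Y}(iv) the $Y_j$ are then
diagonalisable, with orthogonal eigenspaces. The contents of $\ka\in\cH_a$ are the $a$
numbers $m_i+s+\frac12$, $0\leq s<\tau_i$. They are distinct and at least $h+\frac12$,
and we list them as $c=(c_1<\dots<c_a)$. Telescoping along each row gives
\begin{equation}\label{eq:telescope}
\pi_\ka=\pi_{(\mu,\mu)}\prod_j\phi(c_j)=\pi_{(\la,\la)}\prod_j\phi(-c_j).
\end{equation}

\begin{prop}\label{prop:eigen}
For $\ka\in\cH_a$ there is $F_\ka\in\cP_a$, with $F_\ka(\one)=1$ and
$\deg_rF_\ka\leq|\mu|_r$ for all $r$, such that $\Psi_\ka=\iota F_\ka$ satisfies
\begin{equation}\label{eq:eigen}
\Pi_a(\ze)\Psi_\ka=\pi_\ka(\ze)\Psi_\ka,\qquad f(Y)\Psi_\ka=f(c)\Psi_\ka
\end{equation}
for all symmetric polynomials $f$ in $y_1^2,\dots,y_a^2$. Moreover,
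\begin{equation}\label{eq:norm}
\|F_\ka\|^2=\frac{(n\te)_a}{a!}\,\frac{D(0,0)}{D(\ka)}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Adding the boxes.} Let $(\mu,\mu)=\ka^0,\ka^1,\dots,\ka^a=\ka$, with
$\ka^j\in\cH_j$, be obtained by adding the boxes to the first partition in the order of
their contents. We construct $E_j\in\C[Y_1,\dots,Y_j]P_\mu\subset\cM_j$ with
\[
E_j(\one)=1,\qquad Y_rE_j=c_rE_j\quad(r\leq j),\qquad\Pi_jE_j=\pi_{\ka^j}E_j.
\]
Take $E_0=P_\mu$. Suppose that $E_j$ is given and that the next box is in row $i$. Let
$l_1,\dots,l_n$ refer to $\ka^j$, so that $c_{j+1}=l_i+\frac12$. By \eqref{eq:Pi},
\[
\E_j(\ze+\hf-Y_{j+1})^{-1}E_j=\frac{(\ze+h)(\pi_{\ka^j}(\ze)-1)}{(n\te+j)(2\ze+\te)}\,E_j,
\]
and both sides are rational in $\ze$. Let $E'$ be the orthogonal projection of $E_j$ on
the eigenspace of $Y_{j+1}$ in $\cM_{j+1}$ for $c_{j+1}$. Taking residues at $\ze=l_i$
gives $\E_jE'=A_jE_j$, where
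\[
A_j=\frac{(l_i+h)(l_i-m_i+\te)}{(n\te+j)(l_i+m_i)}
\prod_{r\neq i}\frac{(l_i-m_r+\te)(l_i+l_r+\te)}{(l_i-l_r)(l_i+m_r)}.
\]
The factor $l_i-m_r+\te$ is positive for $r\geq i$. For $r<i$ it is at most $-1$, because
$\ka^{j+1}$ is a horizontal strip. So $A_j\neq0$, and we put $E_{j+1}=E'/A_j$. Then
$E_{j+1}(\one)=1$. As $E'$ is a polynomial in $Y_{j+1}$ applied to $E_j$, the eigenvalue
equations follow from Proposition \ref{prop:Y}(i),(ii). Finally
$\|E'\|^2=\langle E',E_j\rangle=A_j\|E_j\|^2$, so
\begin{equation}\label{eq:step}
\|E_{j+1}\|^2=\|E_j\|^2/A_j.
\end{equation}

\emph{Symmetrising.} Put $E=E_a$ and $\Psi=\av E=\iota F_\ka$. Then $\Psi(\one)=1$. The
operators in \eqref{eq:eigen} commute with $W_a$, so \eqref{eq:eigen} holds. Lemma
\ref{lem:iota} and Proposition \ref{prop:Y}(iv) give
$\deg_rF_\ka\leq\deg_rP_\mu=|\mu|_r$.

By Proposition \ref{prop:Y}(i), $Y_j\om E\equiv(\om c)_j\,\om E$ modulo the span of the
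$\om'E$ with $\om'\in W_a$ shorter than $\om$. The points $\om c$ are distinct. Hence
$\C[W_a]E$ is an orthogonal sum of joint eigenspaces of the $Y_j$, of dimension at most
one, with eigenvalues $c'\in W_ac$. The component of $\Psi$ for $c'$ is
$\Psi^{c'}=f(Y)\Psi$, where the polynomial $f$ is $1$ at $c'$ and $0$ on the rest of the
orbit. Lemma \ref{lem:av} gives $\av\Psi^{c'}=\tilde f(c)\Psi$, and evaluating at $\one$
yields
\begin{equation}\label{eq:component}
\Psi^{c'}(\one)=\frac{C(c')}{2^aa!}.
\end{equation}
In particular $\Psi^c=\frac{C(c)}{2^aa!}E$, and
$\|\Psi\|^2=\langle\Psi,E\rangle=\frac{C(c)}{2^aa!}\|E\|^2$.

\emph{The product.} Let $B_j$ be $\frac1{2(j+1)}$ times the factors of $C(c)$ in which
the largest index is $j+1$. Telescoping along the rows, in the notation of the first
step,
\[
B_j=\frac{(l_i+g)(l_i-m_i+1)}{(j+1)(l_i+m_i+1)}
\prod_{r\neq i}\frac{(l_i-m_r+1)(l_i+l_r+1)}{(l_i-l_r+1)(l_i+m_r+1)}.
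\]
On the other hand, \eqref{eq:D} gives
\[
\frac{D(\ka^{j+1})}{D(\ka^j)}=\frac{l_i+h}{l_i+g}
\prod_{r=1}^n\frac{(l_i+m_r+1)(l_i-m_r+\te)}{(l_i+m_r)(l_i-m_r+1)}
\prod_{r\neq i}\frac{(l_i-l_r+1)(l_i+l_r+\te)}{(l_i-l_r)(l_i+l_r+1)}
=\frac{n\te+j}{j+1}\,\frac{A_j}{B_j}.
\]
By \eqref{eq:step}, $\|F_\ka\|^2=\|P_\mu\|^2\prod_{j=0}^{a-1}B_j/A_j$. With
\eqref{eq:scalarnorm} this is \eqref{eq:norm}.
\end{proof}

\begin{prop}\label{prop:triangular}
The $F_\ka$ form an orthogonal basis of $\cP_a$, and $F_\ka\in\cP_{\preccurlyeq\ka}$.
\end{prop}

\begin{proof}
We have $\pi_{(\mu,\mu)}(\ze)=M(\ze+\te)/M(\ze)$ with $M(\ze)=\prod_i(\ze^2-m_i^2)$. A
periodic rational function is constant, so $\pi_{(\mu,\mu)}$ determines $\mu$. The
eigenvalues in \eqref{eq:eigen} determine $c$ and $\pi_\ka$, hence $\mu$ and $\la$ by
\eqref{eq:telescope}. The operators are symmetric, so the $F_\ka$ are orthogonal. By
Lemma \ref{lem:basis} and a dimension count, those with $\mu_1\leq k$ span
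$\{F\in\cP_a\mid\deg_1F\leq k\}$. So they form a basis.

By \eqref{eq:filtration} and Lemma \ref{lem:iota} it remains to prove
$\deg_r\Psi_\ka\leq|\la|_r$. We first prove the opposite inequality. Take
$c'=(-c_a,\dots,-c_1)$. Since $2c_j\geq\al+\be+2$, no factor of \eqref{eq:C} vanishes at
$c'$. So $G=\E_0\cdots\E_{a-1}\Psi_\ka^{c'}\in\cM_0$ is nonzero by \eqref{eq:component}.
For every partition $\mu'$, Proposition \ref{prop:Y}(ii),(iii) give
$\Pi_aP_{\mu'}=\pi_{(\mu',\mu')}\prod_j\phi(Y_j)P_{\mu'}$. Pairing with $\Psi_\ka^{c'}$
we obtain
\[
\Bigl(\pi_\ka-\pi_{(\mu',\mu')}\prod_j\phi(-c_j)\Bigr)\langle G,P_{\mu'}\rangle=0.
\]
By \eqref{eq:telescope}, $G$ is a nonzero multiple of $P_\la$. Proposition
\ref{prop:Y}(iv) now shows that $\deg_r\Psi_\ka\geq\deg_rG=|\la|_r$.

The space $V=\{\Psi\in\iota\cP_a\mid\deg_r\Psi\leq k\}$ is stable under the operators in
\eqref{eq:eigen}. These separate the $\Psi_\ka$, so $V$ is spanned by the $\Psi_\ka$ that
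it contains. We have just seen that all of them have $|\la|_r\leq k$. By Lemmas
\ref{lem:basis} and \ref{lem:iota}, $\dim V$ is the finite number of $\ka$ with
$|\la|_r\leq k$. Hence $V$ contains every such $\Psi_\ka$.
\end{proof}

\section{Matrix orthogonal polynomials in $n$ variables}\label{sec:main}

By Lemma \ref{lem:basis} we can identify $\sum_\tau f_\tau(\psi)Q_\tau\in\cP_a$ with the
row vector $(f_\tau)_{\tau\in\Sigma}$ of polynomials in $\psi_1,\dots,\psi_n$. Operators
on $\cP_a$ then act on matrix polynomials row by row, and we write them on the right.

\begin{theorem}\label{thm:main}
Let $n\geq2$, $a\in\N$, $\al,\be>-1$ and $\te>0$. For each $\ka\in\cH_a$ there is a
unique $F_\ka\in\cP_{\preccurlyeq\ka}$ orthogonal to $\cP_{\prec\ka}$ with
$F_\ka(\one)=1$. For $\bd\in\N^n$ let $R_\bd(\psi_1,\dots,\psi_n)$ be the matrix of size
$\binom{n+a-1}a$ with rows $F_{\ka(\tau,\bd)}$, $\tau\in\Sigma$.

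\textup{(i)} $R_\bd$ has total degree $|\bd|$, and the rows of the $R_\bd$ with
$|\bd|\leq k$ form a basis of the vector polynomials of degree at most $k$. With the
weight $S$ of \eqref{eq:S} and the product $D$ of \eqref{eq:D},
\[
\int_{[0,1]^n}R_\bd\,S\,R_{\bd'}^*\,d\nu=\de_{\bd,\bd'}
\Bigl(\frac{(n\te)_a}{a!}\Bigr)^2
\diag\Bigl(\frac{D(0,0)}{D(\ka(\tau,\bd))}\Bigr)_{\tau\in\Sigma}.
\]
The weight is indecomposable, and positive definite where the $x_i$ are nonzero and
distinct.

\textup{(ii)} The operator $L$ of \eqref{eq:L} is a second order matrix differential
operator in $\psi_1,\dots,\psi_n$ with polynomial coefficients. It is symmetric for the
weight, and
\[
R_\bd\,L=-\diag\bigl(\ep(\ka(\tau,\bd))\bigr)_{\tau\in\Sigma}\,R_\bd.
\]

\textup{(iii)} For every symmetric polynomial $f$ in $2n$ variables there is a matrix
differential operator $L_f$ in $\psi_1,\dots,\psi_n$, with polynomial coefficients, which
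has each $F_\ka$ as an eigenfunction with eigenvalue $f(l_1,\dots,l_n,-m_1,\dots,-m_n)$.
The $L_f$ form a commutative algebra containing $L$.
\end{theorem}

\begin{remark}\label{rmk:n=2}
Let $n=2$ and put $X_1=2\psi_1-2$, $X_2=4\psi_2-2\psi_1+1$. Up to a constant, $\nu$
becomes Koornwinder's measure
\[
(1-X_1+X_2)^\al(1+X_1+X_2)^\be(X_1^2-4X_2)^{\gamma}\,dX_1\,dX_2,\qquad\gamma=\te-\hf.
\]
Write $Q_r=q_1^{a-r}q_2^r$. For $f\in\C[\psi_1,\psi_2]$ we have
$L(fQ_r)=(Lf)Q_r+\sum_s\frac{\partial f}{\partial\psi_s}\cB(\psi_s,Q_r)+f\,LQ_r$, where
$Lf$ is given by the scalar case $a=0$ of \eqref{eq:L}. Evaluating $L$ and $\cB$ on the
generators gives
\begin{align*}
\cB(\psi_1,Q_r)&=(a+2r-(a+r)\psi_1)Q_r+(a-r)Q_{r+1}+r\psi_2Q_{r-1},\\
\cB(\psi_2,Q_r)&=(r\psi_1-(a+2r)\psi_2)Q_r+(a-r)Q_{r+1}+r\psi_2Q_{r-1},\\
LQ_r&=r(\be+r)Q_{r-1}-r(r+\al+\be+\te+1)Q_r.
\end{align*}
For $(\al,\be,\te)=(m-2,b,1)$, $b\in\N$, the $R_\bd$ are the polynomials of
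\cite[Thm.~7.1]{KL}, and the operator there is $-2L$ plus a constant, see Section
\ref{sec:group}. The norm is then $(a+1)^2$ divided by the dimension of a
$G$-representation.
\end{remark}

\begin{remark}
The condition $\te>0$ is forced by positivity of this weight. For $a\geq2$ and
$-\frac12<\te<0$ the numbers $(\te)_\si$ take both signs, so $S$ is indefinite almost
everywhere.
\end{remark}

\begin{proof}[Proof of the orthogonality in Theorem \ref{thm:main}]
Let $\tilde F_\ka$ be the element of $Q_\ka+\cP_{\prec\ka}$ orthogonal to
$\cP_{\prec\ka}$. The Gram matrices of the $Q_\ka$ are real, positive definite and
analytic on the connected region \eqref{eq:range}. So the coefficients of $\tilde F_\ka$
are real analytic there. For $\al,\be,\te>1$, Proposition \ref{prop:triangular} shows
that the functions of Section \ref{sec:eigen} with labels $\ka'\prec\ka$ span
$\cP_{\prec\ka}$, and hence that $\tilde F_\ka$ is a multiple of the one with label
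$\ka$. By \eqref{eq:norm},
\[
\langle\tilde F_\ka,\tilde F_{\ka'}\rangle=\de_{\ka,\ka'}\,\tilde F_\ka(\one)^2\,
\frac{(n\te)_a}{a!}\,\frac{D(0,0)}{D(\ka)}.
\]
By Lemma \ref{lem:D} both sides are analytic, so this holds on all of \eqref{eq:range}.
It follows that $\tilde F_\ka(\one)\neq0$. Thus $F_\ka=\tilde F_\ka/\tilde F_\ka(\one)$
exists and is unique, and \eqref{eq:ip}, \eqref{eq:S} give the orthogonality relations.
If $\ka(\tau',\bd')\preccurlyeq\ka(\tau,\bd)$, then $|\bd'|\leq|\bd|$, because
$\la_1=a+|\bd|$. This gives the statements on degrees. The properties of $S$ are in
Proposition \ref{prop:S}.
\end{proof}

\begin{proof}[Proof of the differential equations in Theorem \ref{thm:main}]
By Proposition \ref{prop:L}, $LF_\ka+\ep(\ka)F_\ka$ lies in $\cP_{\prec\ka}$ and is
orthogonal to it. So it is zero.

The $Y_j$ and the coefficients of $\Pi_a(\ze)$ are polynomial in the parameters. Hence
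\eqref{eq:eigen} extends analytically to \eqref{eq:range}. Let $y$ run over
$l_1,\dots,l_n,-m_1,\dots,-m_n$. For odd $k$ the $W_a$-invariant polynomial
$\sum_j\bigl((Y_j+\frac12)^k-(Y_j-\frac12)^k\bigr)$ has eigenvalue $\sum_yy^k$ on
$\Psi_\ka$. Also
\[
\log\pi_\ka(\ze-\hf\te)=\sum_{k\text{ odd}}\frac2{k\ze^k}\sum_y(y+\hf\te)^k,
\]
so the coefficients of $\log\Pi_a(\ze-\frac12\te)$ provide the eigenvalues
$\sum_y(y+\frac12\te)^k$ for odd $k$. The polynomial $(y+\frac12\te)^k-y^k$ has degree
exactly $k-1$. Linear combinations therefore give all power sums of the $y$, and
products give all symmetric polynomials. Transport these operators to $\cP_a$ by
$\iota$. They commute, being diagonal in one basis, and $L$ is among them by
\eqref{eq:eps}.

Each of these operators is a differential operator in $w$, of some order $k$, which
preserves the free $\C[\psi]$-module $\cP_a$. Its $(k+1)$-fold commutators with the
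$\psi_s$ vanish. An endomorphism of a free $\C[\psi]$-module of finite rank with this
property is a matrix differential operator of order at most $k$ with polynomial
coefficients. For $L$ we have $k=2$.
\end{proof}

\section{Matrix spherical functions and the case of negative $b$}\label{sec:group}

Let $G=\U(n+m)$ and $K=\U(n)\times\U(m)$ with $m\geq n$. We take the $K$-type
$S^a\C^n\otimes\det^b$, $b\in\Z$, trivial on $\U(m)$. Passing to $\SU(n+m)$, as in
\cite{KL} and \cite{Liu}, does not change the functions below. Let $Z$ be the upper left
$n\times n$ block, viewed as a function on $G$. On the torus $A$ in $G=KAK$ we have
$Z=\diag(\cos t_i)$, and we put $x_i=\cos^2t_i$.

An irreducible $G$-module has nonzero $\U(m)$-fixed vectors only if its highest weight is
$(\la^+_1,\dots,\la^+_n,0,\dots,0,-\mu_n,\dots,-\mu_1)$ for partitions $\la^+,\mu$. They
then form the $\U(n)$-module $V_{\la^+}\otimes V_\mu^*$. Indeed, after a twist by a power
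of the determinant their character is a skew Schur function whose diagram falls into
two pieces, see \cite[\S I.5]{Mac}. By Pieri's rule our $K$-type occurs, with
multiplicity one, exactly for the highest weights
\[
\Lambda(\ka)=(\la_1+b,\dots,\la_n+b,0,\dots,0,-\mu_n,\dots,-\mu_1),\qquad
\ka\in\cH_a,\quad\la_n+b\geq0,
\]
cf. \cite[Prop.~2.1]{KL}. The dominance order on these weights is $\preccurlyeq$. Let
$\Phi_\ka$ be the matrix spherical function of $\Lambda(\ka)$, equal to the identity at
the unit element. On $A$ it is diagonal in the weight basis of $S^a\C^n$, with entries
$\Phi_{\ka,\si}$, $\si\in\Sigma$.

\begin{prop}\label{prop:group}
The coefficients of $F_\ka$ are rational in $(\al,\be,\te)$. For $b\in\Z$ with
$\la_n+b\geq0$ they are regular at $(m-n,b,1)$, and at this point
\[
\Phi_{\ka,\si}=\prod_i(\cos t_i)^{\si_i+b}\,F_{\ka,\si}(x).
\]
\end{prop}

For $n=2$ this includes the range $-a<b<0$ of \cite[\S 9]{KL}. The proof needs an
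inequality between eigenvalues, also for labels that do not belong to a representation.

\begin{lemma}\label{lem:gap}
Let $\te=1$, $\al\geq0$, $\be=b\in\Z$ and $\la_n+b\geq0$. Then $\ep(\ka')<\ep(\ka)$ for
all $\ka'\in\cH_a$ with $\ka'\prec\ka$.
\end{lemma}

\begin{proof}
Apply summation by parts to
\[
2(\ep(\ka)-\ep(\ka'))=\sum_i(\la_i-\la'_i)(l_i+l'_i)+\sum_i(\mu_i-\mu'_i)(m_i+m'_i).
\]
For $r<n$ the nonnegative numbers $|\la|_r-|\la'|_r$ and $|\mu|_r-|\mu'|_r$ get positive
coefficients. The number $|\la|-|\la'|=|\mu|-|\mu'|$ gets the coefficient
$l_n+l'_n+m_n+m'_n$, which is at least $2\al+2$ if $\la'_n+b\geq0$. This settles that
case.

Now let $\la'_n<k=-b$. Put $\bar\la_i=\min(\la'_i,k)$, $\bar\mu_i=\min(\mu'_i,k)$ and
$s=\sum_i(\bar\la_i-\bar\mu_i)$. Interlacing gives $0\leq s\leq k-\mu'_n$. Define
$\ka''\in\cH_a$ by $\la''_i=\max(\la'_i,k)$, by $\mu''_i=\max(\mu'_i,k)$ for $i<n$, and
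by $\mu''_n=k-s$. All parts of $\ka$ except $\mu_n$ are at least $k$, so
$\ka''\preccurlyeq\ka$. The first case gives $\ep(\ka'')\leq\ep(\ka)$.

With $\varphi(t)=t(k-t)$ we have $(t+\rho_i)^2-\rho_i^2=(\al+1+2n-2i)t-\varphi(t)$. From
$\ka'$ to $\ka''$ no part decreases and $\la'_n$ increases. Hence
\[
2(\ep(\ka'')-\ep(\ka'))>\sum_i\bigl(\varphi(\bar\la_i)+\varphi(\bar\mu_i)\bigr)-\varphi(s).
\]
The $k$-periodic extension of $\varphi|_{[0,k]}$ is even. It is also subadditive, since
$\varphi(t)+\varphi(t')$ equals both $\varphi(t+t')+2tt'$ and
$\varphi(t+t'-k)+2(k-t)(k-t')$. So the right hand side is nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:group}]
By Proposition \ref{prop:L}, the equation $L\tilde F_\ka=-\ep(\ka)\tilde F_\ka$ is a
triangular system for the coefficients of $\tilde F_\ka$. Its entries are polynomial in
the parameters, and its diagonal entries are $\ep(\ka)-\ep(\ka')$, $\ka'\prec\ka$. By
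Lemma \ref{lem:gap}, $\tilde F_\ka$ is rational in the parameters and regular at
$(m-n,b,1)$, and there it spans the kernel of $L+\ep(\ka)$ on $\cP_{\preccurlyeq\ka}$.

First let $b\geq0$. Extend $\psi_s$ to $G$ as the sum of the squared moduli of the
$s\times s$ minors of $Z$, and put $M_s=(\partial\psi_s/\partial\bar Z_{ij})_{i,j}$.
Then $M_s(k_1Zk_2)=k_1M_s(Z)k_2$ for $k_1,k_2\in\U(n)$, and
$M_s=\diag(\cos t_i\,\partial\psi_s/\partial x_i)$ on $A$. With
$\bigwedge^s=\bigwedge^s\C^{n+m}$, the function $\psi_s$ is a matrix coefficient of
$\bigwedge^s\otimes(\bigwedge^s)^*$, and the entries of $M_s$ are matrix coefficients of
$\bigwedge^s\otimes(\bigwedge^{s-1})^*$. Compress
$\det(Z)^b\,\psi^\bd\bigotimes_sM_s^{\otimes\tau_s}$ to $S^a\C^n$. The result transforms
under $K\times K$ like a spherical function of our $K$-type, and on $A$ its entries are
$\prod_i(\cos t_i)^{\si_i+b}Q_{\ka,\si}$. It involves only representations with highest
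weight dominated by $\Lambda(\ka)$. By the Peter--Weyl theorem it is a combination of
the $\Phi_{\ka'}$ with $\ka'\preccurlyeq\ka$.

The $Q_\ka$ are independent, so this triangular relation can be inverted. After division
by the cosines, $\Phi_\ka$ lies in $\cP_{\preccurlyeq\ka}$ and the $\Phi_{\ka'}$,
$\ka'\prec\ka$, span $\cP_{\prec\ka}$. The radial part of Haar measure is proportional
to $\prod_i(1-x_i)^{m-n}\prod_{i<j}(x_i-x_j)^2dx$, see \cite[\S 3]{Liu}. So Schur
orthogonality is orthogonality for \eqref{eq:ip}, and the uniqueness in Theorem
\ref{thm:main} proves the claim for $b\geq0$.

Let $\Omega_b$ be the radial part of the Casimir operator, conjugated by the diagonal
matrix with entries $\prod_i(\cos t_i)^{\si_i+b}$. The radial part depends polynomially
on the action of the Lie algebra of $K$, see \cite{CM}, so $\Omega_b$ is polynomial in
$b$. If $\rho_G$ is half the sum of the positive roots, then the first $n$ entries of
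$\Lambda(\ka)+\rho_G$ are the $l_i+\frac b2$, and the last $n$ are the $\frac b2-m_i$.
The Casimir eigenvalue $|\Lambda(\ka)+\rho_G|^2-|\rho_G|^2$ is therefore
$2\ep(\ka)+c_0(b)$, with a polynomial $c_0$ independent of $\ka$. By the case just
proved, $\Omega_b=c_0(b)-2L$ on $\cP_a$ for all $b\in\N$, and hence for all $b\in\Z$.

Finally let $b<0$. The function $\det(Z)^{-b}\Phi_\ka$ transforms according to
$S^a\C^n$, and its entries are matrix coefficients of
$V_{\Lambda(\ka)}\otimes(\bigwedge^n)^{\otimes(-b)}$. By the case $b=0$ we have
$\Phi_{\ka,\si}=\prod_i(\cos t_i)^{\si_i+b}F_\si$ for some $F\in\cP_{\preccurlyeq\ka}$
with $F(\one)=1$. The Casimir equation gives $LF=-\ep(\ka)F$, so $F$ is a multiple of
$\tilde F_\ka$. Hence $\tilde F_\ka(\one)\neq0$ at $(m-n,b,1)$, and $F=F_\ka$.
\end{proof}

\appendix

\section{Restriction of the Cherednik operators}\label{sec:app}

\subsection{Structure theory}
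Let $k_+,k_-,k\in\C$ with $k\neq0$, and put $h'=\frac12(k_++k_-)$. On Laurent polynomials
in independent variables $z_1,\dots,z_N$, let $\st_j$ invert $z_j$, let
$s_{jr}=s^+_{jr}$ interchange $z_j$ and $z_r$, and let $s^-_{jr}=\st_j\st_rs_{jr}$. The
Cherednik operators of type $\mathrm{BC}_N$, with multiplicities $k_+-k_-$, $k$, $k_-$
on the short, middle and long roots, are
\begin{equation}\label{eq:xi}
\begin{split}
\xi_j={}&z_j\frac\partial{\partial z_j}+\bigl(k_+\chi(z_j)+k_-\chi(-z_j)\bigr)(1-\st_j)\\
&+k\sum_{r\neq j}\sum_\pm\chi(z_j/z_r^{\pm1})(1-s^\pm_{jr})+k\sum_{r<j}s_{jr}-h'-k(N-1).
\end{split}
\end{equation}
By \cite{Che}, \cite[\S 2]{Op95} they preserve the Laurent polynomials, commute, and
satisfy the graded Hecke relations
\begin{equation}\label{eq:Hecke}
s_{j,j+1}\xi_j=\xi_{j+1}s_{j,j+1}-k,\qquad\st_N\xi_N=-\xi_N\st_N-2h',
\end{equation}
while $s_{j,j+1}$ commutes with $\xi_r$ for $r\neq j,j+1$, and $\st_N$ with $\xi_r$ for
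$r<N$. For $N=n$, $z=w$ and $(k_+,k_-,k)=(\al+\frac12,\be+\frac12,\te)$, a symmetric
polynomial in the $\xi_j^2$ acts on $P_\mu$ by its value at $(m_1^2,\dots,m_n^2)$.

We have $\chi(y)+\chi(1/y)=1$ and $\chi(y)+\chi(-y)=2\chi(y^2)$. Conjugation by
$s_0=z_1\st_1$ changes the sign of $z_1\partial/\partial z_1-\frac12$, inverts $z_1$ in
functions, and interchanges $-\chi(z_1/z_r)s_{1r}=(\chi(z_r/z_1)-1)s_{1r}$ with
$\chi(z_1z_r)s^-_{1r}$. So $s_0$ commutes with $\xi_r$ for $r>1$. It anticommutes with
$\xi_1-\frac12$ once the term $-(\frac{k_+}{z_1-1}+\frac{k_-}{z_1+1})s_0$ is removed,
and that term gives
\begin{equation}\label{eq:s0}
s_0(\xi_1-\hf)+(\xi_1-\hf)s_0=k_+-k_-.
\end{equation}

For $a<N$ let $W_{>a}$ be the group of signed permutations of $z_{a+1},\dots,z_N$, let
$\av_{>a}$ be its average, and let $\cL_a$ be the space of $W_{>a}$-invariant Laurent
polynomials. It is preserved by $\xi_1,\dots,\xi_a$. We claim that on $\cL_a$, as series
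in $v^{-1}$,
\begin{equation}\label{eq:resolvent}
\Xi_a(v):=\prod_{r>a}\frac{(v-k)^2-\xi_r^2}{v^2-\xi_r^2}
=1-k(N-a)\,\frac{2v-k}{v-h'}\;\av_{>a}(v-\xi_{a+1})^{-1}.
\end{equation}
Apply Lemma \ref{lem:av} to $W_{>a}$ and $f=(v-\xi_{a+1})^{-1}$. Here
\[
C=\prod_{j>a}\Bigl(1-\frac{h'}{\xi_j}\Bigr)
\prod_{a<j<r}\frac{(\xi_j-k)^2-\xi_r^2}{\xi_j^2-\xi_r^2}.
\]
Average first over $W_{>a+1}$. The product of the factors without $\xi_{a+1}$ averages
to $\tilde1=1$, so
\[
2(N-a)\tilde f=\sum_{j>a}\sum_{y=\pm\xi_j}\frac{1-h'/y}{v-y}
\prod_{r>a,\,r\neq j}\frac{(y-k)^2-\xi_r^2}{y^2-\xi_r^2}.
\]
Since $\Xi_a(k/2)=\Xi_a(\infty)=1$, this is the partial fraction expansion in $v$ of
$-\frac{2(v-h')}{k(2v-k)}(\Xi_a(v)-1)$. This proves \eqref{eq:resolvent}.

\subsection{Restriction to clusters}
For an integer $p>a+1$ take
\begin{equation}\label{eq:p}
\te=-p,\qquad N=np,\qquad k=-\frac1p,\qquad pk_+=\al+\frac p2,\qquad pk_-=\be+\frac p2.
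\end{equation}
For $f\in\cL_a$ let $(\res f)(w;\bi)$ be the value of $f$ at a point with $z_j=w_{i_j}$
for $j\leq a$ at which, for each $s$, exactly $p-\si_s(\bi)$ of the other coordinates
lie in $\{w_s,w_s^{-1}\}$. By invariance the choice of the point does not matter. The
$p$ indices $r$ with $z_r=w_s^{\pm1}$ form the $s$-th cluster.

The algebra $\cL_a$ is generated by $z_1^{\pm1},\dots,z_a^{\pm1}$ and the sums
$\sum_{r=1}^N(z_r^d+z_r^{-d})$, which restrict to $p\sum_{s=1}^n(w_s^d+w_s^{-d})$. So
$\res$ maps $\cL_a$ onto $\cM_a$. It is compatible with $\cL_a\subset\cL_{a+1}$, it
intertwines the operators $z_j$, $\st_j$, $s_{jr}$ for $j,r\leq a$, and
$\res\circ\,\av_{>a}=\E_a\circ\res$ on $\cL_{a+1}$.

\begin{lemma}\label{lem:res}
Under \eqref{eq:p} we have $\res\circ\,\te(\xi_j-\frac12)=Y_j\circ\res$ on $\cL_a$ for
$j\leq a$.
\end{lemma}

\begin{proof}
Let $E=\res f$ and $i=i_j$. We evaluate $p\,\xi_jf$ term by term at generic $w$, using
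$pk=-1$.

Let $r\neq j$ be in the cluster of $j$, say $z_r=w_i^{\epsilon_r}$ with
$\epsilon_r=\pm1$, and put $\epsilon_j=1$. Of the two terms for $r$ in the double sum in
\eqref{eq:xi}, one has a removable singularity, with value
$-(z_j\partial_{z_j}-\epsilon_rz_r\partial_{z_r})f$. These $p-1$ values and
$pz_j\partial_{z_j}f$ add up to $\sum_r\epsilon_rz_r\partial_{z_r}f$, summed over the
cluster. This is $w_i\partial E/\partial w_i$.

The other term for $r$ is $-\chi(w_i^2)(1-\st_j\st_r)f$, and $\st_rf=f$ if $r>a$. By
\eqref{eq:p},
\[
pk_+\chi(w_i)+pk_-\chi(-w_i)=(\al+\hf)\chi(w_i)+(\be+\hf)\chi(-w_i)+(p-1)\chi(w_i^2).
\]
Together these give the second and the last term of \eqref{eq:Y}.

Next let $|i'|\neq|i|$. Each of the $p$ indices $r$ in the cluster $|i'|$ contributes one
term $-\chi(w_i/w_{i'})(1-s^\pm_{jr})f$, with the sign given by $z_r^{\pm1}=w_{i'}$. For
the $p-\si_{|i'|}$ indices $r>a$, the value of $s^\pm_{jr}f$ is $E(\bi^{j\to i'})$. This
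gives the second line of \eqref{eq:Y}, and the reflections with $r\leq a$ give the first
sum of the third line.

The term $pk\sum_{r<j}s_{jr}$ appears unchanged. So $p\,\xi_j$ restricts to
$D_j-ph'+np-1$. Since $ph'=h+\frac12(p-1)$, the operator $\frac p2-p\,\xi_j$ restricts
to $h-(n-1)p+\frac12-D_j=Y_j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Y}}
Assume first \eqref{eq:p}. Then (i) follows from Lemma \ref{lem:res}, \eqref{eq:Hecke}
and \eqref{eq:s0}, since $\te k=1$ and $\te(k_+-k_-)=\be-\al$. Substitute
$\te v=\ze+\frac12(\te+1)$ in \eqref{eq:resolvent}. Then $\te(2v-k)=2\ze+\te$,
$\te(v-h')=\ze+h$ and $N-a=-(n\te+a)$, and $\te(v-\xi_{a+1})$ restricts to
$\ze+\frac12-Y_{a+1}$. So $\Xi_a(v)$ restricts to $\Pi_a(\ze)$. Likewise
$\Xi_{a+1}/\Xi_a=(v^2-\xi_{a+1}^2)/((v-k)^2-\xi_{a+1}^2)$ restricts to $\phi(Y_{a+1})$.
As $\Xi_a$ commutes with $\xi_1,\dots,\xi_a$ and $s_0,\dots,s_{a-1}$, we obtain (ii).

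The spaces $\cM_a$ do not depend on the parameters. The operators $Y_j$,
$(n\te+a)\E_a$ and the coefficients of $\Pi_a(\ze)$ are defined on vectors of rational
functions of $w$, and they are polynomial in $\te$. Applied to a fixed element, each
assertion in (i) and (ii) says that a polynomial in $\te$ vanishes or takes values in
$\cM_a$. This holds for infinitely many $\te=-p$, and therefore for all $\te$.

For (iii) take $N=n$, $z=w$ and $(k_+,k_-,k)=(\al+\frac12,\be+\frac12,\te)$. The map
$E\mapsto E(w;1)$ identifies $\cM_1$ with $\cL_1$, $\E_0$ with $\av_{>0}$, and $Y_1$ with
$\frac12-\xi_1$. So \eqref{eq:resolvent} gives $\Pi_0(\ze)=\Xi_0(-\ze)$. This acts on
$P_\mu$ by $\prod_i((\ze+\te)^2-m_i^2)/(\ze^2-m_i^2)=\pi_{(\mu,\mu)}(\ze)$.

For (iv), all coefficients in \eqref{eq:Y} have $\deg_r\leq0$, and those of $\E_a$ are
constant. Now let $\al,\be,\te>1$, so that $\de^{1/2}$ is continuously differentiable and
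all terms below are integrable. The derivative in \eqref{eq:Y} and the terms which do
not act on $\bi$ add up to
\[
\de^{-1/2}\circ w_i\frac\partial{\partial w_i}\circ\de^{1/2}+\rho_1,
\]
which is symmetric on the torus. Every other term replaces $\bi$ by some $\bi'$, and
there is a term of the same kind leading from $\bi'$ back to $\bi$. In it the argument
of $\chi$ is inverted, which on the torus conjugates $\chi$. If $\si(\bi')=\si(\bi)$, the
real coefficients and the weights of $\bi$ and $\bi'$ agree. For $\bi'=\bi^{j\to i'}$ we
have instead
\[
(\te)_{\si(\bi)}\,(\te+\si_{|i'|}(\bi))=(\te)_{\si(\bi')}\,(\te+\si_{|i|}(\bi')).
\]
So $Y_j$ is symmetric. Since $\E_a$ is the orthogonal projection onto $\cM_a$, the
coefficients of $\Pi_a(\ze)$ are symmetric as well. \qed

\end{document}
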